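\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Divisor correlations in short ranges]{A short proof of the asymptotic
for divisor correlations in short ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matom\"aki, Radziwi{\l}{\l} and Tao proved that the sums
$\sum_{X<n\le 2X}d_k(n)d_l(n+h)$ and $\sum_{X<n\le 2X}\Lambda(n)d_k(n+h)$, with
$k\ge l\ge2$, have their conjectured leading terms on average over $0<|h|\le H$
once $H\ge(\log X)^{10000k\log k}$. We give a short proof of this theorem, valid
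for $H\ge(\log X)^{40k\log k}$. It replaces $d_k$ by truncated divisor sums,
which can be estimated with the large sieve and van der Corput's method.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the von Mangoldt function, and let $d_k(n)$ count the ordered
factorizations of $n$ into $k$ factors. This paper concerns the sums
\begin{equation}\label{sums}
\sum_{X<n\le 2X}d_k(n)d_l(n+h)\qquad\text{and}\qquad
\sum_{X<n\le 2X}\Lambda(n)d_k(n+h)
\end{equation}
for fixed integers $k\ge l\ge2$. For $h\ne0$, each is expected to equal $X$
times a polynomial in $\log X$, up to a power-saving error; the conjectures and
their history are described in \cite[Section 1]{mrt1}. The predicted leading
coefficients are built from local densities. On the $p$-adic integers $\Z_p$,
with Haar probability measure, the functions
\[
D_{k,p}(y)\coloneqq\Big(1-\frac1p\Big)^{k-1}d_k(p^{v_p(y)}),\qquad
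\Lambda_p(y)\coloneqq\frac{p}{p-1}1_{p\nmid y}
\]
have mean one. The local factors of \cite{mrt1} are
\[
\mathfrak S_{k,l,p}(h)\coloneqq\int_{\Z_p}D_{k,p}(y)D_{l,p}(y+h)\,dy,\qquad
\mathfrak S_{k,p}(h)\coloneqq\int_{\Z_p}D_{k,p}(y)\Lambda_p(y+h)\,dy.
\]

Matom\"aki, Radziwi{\l}{\l} and Tao obtained the polynomial main terms for almost
all $|h|\le H$ when $H\ge X^{8/33+\eps}$ \cite{mrt1}, and the leading terms when
$H\ge\log^{10000k\log k}X$ \cite{mrt2}. Related results on $d_k$ in very short
intervals appear in \cite{mangerel,psw,sun}. Recent preprints of Walsh
\cite{walsh} and of Hu, L\"u, Wang and Wu \cite{hlww} give the leading terms in
\eqref{sums} for each fixed $h\neq0$. They use much heavier machinery, and their
theorems are not stated uniformly in $h$.

Our aim is a short proof of the following statement, which contains
\cite[Theorem~1.1]{mrt2}.

\begin{theorem}[Main theorem]\label{main}
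Fix $0<\eps<1/2$ and integers $k\ge l\ge2$. For $h\ne0$ the constants
\[
C_{k,l,h}\coloneqq\frac1{\Gamma(k)\Gamma(l)}\prod_p\mathfrak S_{k,l,p}(h),\qquad
C_{k,h}\coloneqq\frac1{\Gamma(k)}\prod_p\mathfrak S_{k,p}(h)
\]
are positive. As $X\to\infty$, uniformly for
$\log^{40k\log k}X\le H\le X^{1-\eps}$, one has
\begin{itemize}
\item[(i)] $\displaystyle\sum_{0<|h|\le H}\Big|\sum_{X<n\le2X}d_k(n)d_l(n+h)
-C_{k,l,h}X\log^{k+l-2}X\Big|=o(HX\log^{k+l-2}X)$;
\item[(ii)] $\displaystyle\sum_{0<|h|\le H}\Big|\sum_{X<n\le2X}\Lambda(n)d_k(n+h)
-C_{k,h}X\log^{k-1}X\Big|=o(HX\log^{k-1}X)$.
\end{itemize}
\end{theorem}

We have not optimized the exponent $40$, and we do not track the rate of decay.
Besides elementary estimates, the proof uses the large sieve, the mean value
theorem for Dirichlet polynomials, van der Corput's derivative test, Henriot's
upper bound for multiplicative functions (also used in \cite{mrt2}), and the prime
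number theorem in a fixed progression. It uses no result of \cite{mr,mrt1,mrt2}.
In particular it needs neither the Vinogradov--Korobov region, nor the
Siegel--Walfisz theorem, nor the Hal\'asz--Montgomery inequality.

\subsection{Overview of proof}

Averaged correlations are controlled by a seminorm $\|F\|_*$, the $\ell^4$ norm
of the short exponential sums of $F$. After a mild truncation, $\Lambda$ and
$d_l/\log^{l-1}X$ are bounded in this seminorm. It is therefore enough to
approximate $f=d_k/\log^{k-1}X$ by a periodic function, and $\Lambda$ needs no
separate analysis. Henriot's bound shows that errors which are small in $\ell^1$
are also small in $\|\cdot\|_*$. We exploit this by approximating $f$ in two
different ways.

The first approximation $f_1$ is dominated by a divisor sum of level $X^{1/2}$.
We expand that sum in Ramanujan sums. The small moduli give a function with small
fourth moment, and the large moduli are negligible by the large sieve. It follows
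that the exponential sums of $f_1$ are almost bounded in $\ell^3$. This
replaces the analysis of exceptional sets and clusters of frequencies in
\cite[Section 6]{mrt2}.

The second approximation $f_2$ is an exact convolution
$\rho_1*\rho_2*1*\gamma$, where $\rho_1,\rho_2$ are supported on two ranges of
primes and $\gamma$ is supported on $[1,X^{1-\delta}]$. Since the factor $1$ is
long, van der Corput's method saves a power of $X$ at every multiplicative
frequency. A small exceptional set of frequencies can then be bounded by its
measure alone, and the method of Matom\"aki and Radziwi{\l}{\l} reduces to a
short case distinction. This shows that the exponential sums of $f_2$, less
their main terms, are small in $\ell^\infty$. Interpolating between $\ell^3$ and
$\ell^\infty$ completes the proof.

\subsection{Attribution}

The plan of combining a minor arc estimate with a large values estimate comes
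from \cite{mrt2}. So do the use of a truncated divisor sum as a majorant (compare
Matthiesen \cite{matt}) and the use of Henriot's bound in mean values of Dirichlet
polynomials. The amplification by powers of a prime polynomial in
Section~\ref{sec:minor} is due to Matom\"aki and Radziwi{\l}{\l} \cite{mr}.
Inserting prime factors through Tur\'an's variance bound is a familiar device;
see \cite{katai,sound}. The identity \eqref{identity} is a variant of
\cite[Lemma 1.4]{chowla}, and Lemma~\ref{energy} is a variant of Gallagher's lemma
\cite{gallagher}. Splitting a majorant by the size of denominators follows the
restriction arguments of Bourgain \cite{bourgain} and Green and Tao \cite{gt}.
The contribution of this paper is the choice of the two approximations and the
shortcuts that they allow.

\section{Notation and preliminaries}

Implied constants may depend on $k$ and $\eps$. Two further parameters, $R\in\N$
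and $0<\delta<1/10$, are held fixed as $X\to\infty$. Terms $o(1)$ may depend on
them, but implied constants do so only where this is indicated. We take $X$ large
and put
\[
L\coloneqq\log X,\qquad K\coloneqq L^{2k\log k}\ge L^{5/2},\qquad
N\coloneqq\lfloor K^{20}\rfloor .
\]
Thus $N=L^{O(1)}$ and $N\le H$. We write $e(x)=e^{2\pi ix}$ and $d=d_2$. The
symbol $*$ denotes Dirichlet convolution, $p$ is a prime, and $\omega(n)$ is the
number of primes dividing $n$. We also set
\[
\E_nF(n)\coloneqq\frac1X\sum_{X<n\le2X}F(n),\qquad
\|F\|_r\coloneqq\Big(\frac1X\sum_{n\le3X}|F(n)|^r\Big)^{1/r}.
\]
The Ramanujan sum
$c_q(n)=\sum_{a\,(q),\,(a,q)=1}e(an/q)=\sum_{b\mid(n,q)}b\mu(q/b)$ satisfies
$|c_q(n)|\le(n,q)$ and $1_{b\mid n}=\frac1b\sum_{q\mid b}c_q(n)$. Hence, for
finitely supported $\gamma$,
\begin{equation}\label{ramanujan}
1*\gamma=\sum_q\Big(\sum_{b:\ q\mid b}\frac{\gamma(b)}b\Big)c_q .
\end{equation}

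\subsection{Fourier analysis}

The large sieve \cite[Theorem 7.7]{ik} says that if the points
$\theta\in\T=\R/\Z$ are $\eta$-separated and $n$ runs over an interval of length
$Y\geq1$, then the matrix $(e(n\theta))$ and its transpose have operator norm
$O((Y+\eta^{-1})^{1/2})$. The mean value theorem \cite[Theorem 9.1]{ik} says that
\begin{equation}\label{mvt}
\int_{-U}^U\Big|\sum_{n\le Y}a_nn^{-it}\Big|^2dt\ll(U+Y)\sum_{n\le Y}|a_n|^2 .
\end{equation}

\begin{lemma}\label{zeta}
For each $A\ge1$ there is $0<c_0<1/2$ such that, for $M\ge2$, $0<\vartheta\le1$
and $|t|\le M^A$,
\[
\sum_{0\le j\le M-\vartheta}(j+\vartheta)^{-it}
=\int_0^My^{-it}\,dy+O_A(M^{1-c_0}).
\]
\end{lemma}

\begin{proof}
If $|t|\le M^{1/2}$, the sum and the integral differ by $O(1+|t|\log M)$.
Otherwise the integral is $O(M^{1/2})$. Discard the first $M^{1/2}$ terms, and
split the rest into ranges $U<j+\vartheta\le U'\le2U$ with $M^{1/2}\le U\le M$.
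In each range choose an integer $2\le r\le2A+2$ for which
$\lambda\coloneqq|t|U^{-r}$ lies in $[U^{-3/2},U^{-1/2}]$. The $r$th derivative of
the phase has size $\asymp_A\lambda$. Van der Corput's test
\cite[Theorem 5.13]{titchmarsh} then bounds the sum over this range by
\[
\ll_AU\lambda^{1/(2^r-2)}+U^{1-2^{2-r}}\lambda^{-1/(2^r-2)}\ll U^{1-2^{-r-1}}.
\qedhere
\]
\end{proof}

\subsection{Divisor bounds}

We freely use the elementary bounds $d_j(m)\le d_j(mn)\le d_j(m)d_j(n)$,
$d_j(n)\le d(n)^j$ and $d(n)=n^{o(1)}$, together with
\[
\sum_{n\le Y}d_j(n)^r\ll_{j,r} Y\log^{j^r-1}Y,\qquad
\sum_{n\le Y}\frac{d_j(n)}n\sim\frac{\log^jY}{j!}.
\]
By a \emph{weight} we mean a function
\[
W(n)=\psi(n)\exp\Big(\sum_{p\le X}\frac{1-\psi(p)}p\Big),
\]
where $\psi$ is multiplicative, may depend on $X$, and satisfies
$0\le\psi\le d^{O(1)}$. For example, $d_j/L^{j-1}$ is comparable to a weight for
each $j\le k$.

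\begin{lemma}[Henriot]\label{henriot}
Let $W_1,\dots,W_r$ be weights, with $r\le3$. If $0\le h_1<\dots<h_r\le X$ and
$X^{1/2}\le Y\le8X$, then
\[
\sum_{n\le Y}\prod_{i=1}^rW_i(n+h_i)\ll Y\prod_{i<j}\Delta(h_j-h_i),
\qquad\Delta(h)\coloneqq\prod_{p\mid h}\Big(1+\frac1p\Big)^{C},
\]
for some $C=O(1)$.
\end{lemma}

This is \cite[Corollary 2 and the remark preceding it]{henriot} for the
polynomials $n+h_i$, applied on the dyadic intervals above $X^{1/4}$; the terms
$n\ll X^{1/4}$ are trivially admissible. The function $\Delta$ has bounded moments
of every order, and $\Delta(h)\le L^{o(1)}$ for $0<|h|\le X$.

Large values of $d_j$, for $1\le j\le k$, can be discarded. Indeed
$d_j1_{d_j>K}\le L^{-2k}\psi$, where $\psi=d_j^{1+1/\log k}$ has $\psi(p)\le ej$.
As $(e-1)j-2k\le-1/2$, it follows that
\begin{equation}\label{trunc}
L^{1-j}d_j1_{d_j>K}\ll L^{-1/2}W\quad\text{for a weight }W,\qquad
\sum_{\substack{b\le3X\\ d_j(b)>K}}\frac{d_j(b)}b\ll L^{j-1/2}.
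\end{equation}

Finally, for $2\le j\le k$, define the multiplicative function $w_j$ by
\[
w_j(p^v)\coloneqq\Big(1-\frac1p\Big)^{j-1}\sum_{i\ge v}\frac{d_{j-1}(p^i)}{p^i},
\qquad\text{so that}\quad0\le w_j(q)\le\frac{d_{j-1}(q)}q .
\]
Comparing Euler factors shows that $\sum_{b:\,q\mid b}d_{j-1}(b)b^{-s}$ is
$\zeta(s)^{j-1}$ times a Dirichlet polynomial whose value at $s=1$ is $w_j(q)$.
Therefore, for fixed $q$ and $Y\to\infty$,
\begin{equation}\label{harmonic}
\sum_{b\le Y,\ q\mid b}\frac{d_{j-1}(b)}b
=\Big(\frac{w_j(q)}{\Gamma(j)}+o(1)\Big)\log^{j-1}Y .
\end{equation}

\section{Applying the circle method}

Let $\T_N\coloneqq\frac1{2N}\Z/\Z$. For $F\colon\N\to\C$, define
\[
\widehat F_x(\alpha)\coloneqq\frac1N\sum_{j=1}^NF(x+j)e(j\alpha),\qquad
m_F(\alpha)\coloneqq\big(\E_x|\widehat F_x(\alpha)|^2\big)^{1/2},
\]
and $\|F\|_*\coloneqq(\sum_{\alpha\in\T_N}m_F(\alpha)^4)^{1/4}$. Both
$m_F(\alpha)$ and $\|F\|_*$ are seminorms in $F$, and they depend only on the
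values of $F$ on $[1,3X]$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{\alpha\in\T_N}m_F(\alpha)^2\le2\|F\|_2^2 .
\end{equation}

\begin{lemma}\label{norm}
Let $F,G$ be real-valued and bounded by $X^{o(1)}$ on $[1,3X]$.
\begin{itemize}
\item[(i)] For $N\le H\le X^{1-\eps}$,
\[
\frac1H\sum_{|h|\le H}|\E_nG(n)F(n+h)|\ll\|F\|_*\|G\|_*+o(1).
\]
\item[(ii)] If $|F|\ll\min(W,K^2d)$ on $[1,3X]$ for some weight $W$, then
\[
\|F\|_*^4\ll\|F\|_1^{1/2}+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $r(h)=\E_nG(n)F(n+h)$. Expanding the product and shifting $x$, we find
\[
\E_x\widehat F_x(\alpha)\overline{\widehat G_x(\alpha)}
=\frac1N\sum_{|h|<N}\Big(1-\frac{|h|}N\Big)r(h)e(h\alpha)+O(X^{-1+o(1)}),
\]
and hence
\begin{equation}\label{identity}
\sum_{\alpha\in\T_N}
\big|\E_x\widehat F_x(\alpha)\overline{\widehat G_x(\alpha)}\big|^2
=\frac2N\sum_{|h|<N}\Big(1-\frac{|h|}N\Big)^2r(h)^2+o(1).
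\end{equation}
By Cauchy--Schwarz, the left side is at most $\|F\|_*^2\|G\|_*^2$. This gives the
bound in (i) for the average over $|h|\le N/2$. Translating $F$ by at most $H$
changes $\|F\|_*^4$ by $O(X^{-\eps+o(1)})$, so (i) follows on covering $[-H,H]$ by
$O(H/N)$ intervals of length $N$.

For (ii), take $G=F$, so that the left side of \eqref{identity} is $\|F\|_*^4$.
Since $\|F\|_4^4\ll K^8L^{15}=o(N)$, the term $h=0$ contributes $o(1)$. For $h>0$
we have $r(-h)=r(h)+O(X^{-1+o(1)})$, and $r(h)\ll\Delta(h)$ by
Lemma~\ref{henriot}. Thus
\[
\|F\|_*^4\ll\E_n|F(n)|\Sigma(n)+o(1),\qquad
\Sigma(n)\coloneqq\frac1N\sum_{0<h<N}\Delta(h)|F(n+h)|.
\]
By Cauchy--Schwarz it remains to check that $\E_n|F(n)|\Sigma(n)^2\ll1$. Open the
square. The diagonal contributes $O(\|F\|_3^3/N)=o(1)$. By Lemma~\ref{henriot},
the other terms contribute
$\ll N^{-2}\sum_{h\ne h'}\Delta(h)^2\Delta(h')^2\Delta(h-h')\ll1$.
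\end{proof}

We now set
\[
f\coloneqq\frac{d_k}{L^{k-1}},\qquad\tilde f\coloneqq f1_{d_k\le K},\qquad
f^{(R)}\coloneqq\frac1{\Gamma(k)}\sum_{q\le R}w_k(q)c_q .
\]
The goal is to show that $\tilde f$ is close to the periodic function $f^{(R)}$.
For $X^{1/2}\le D\le X$, introduce the truncated divisor sum
\[
\nu_D\coloneqq1*\gamma_D,\qquad
\gamma_D(b)\coloneqq L^{1-k}d_{k-1}(b)1_{b\le D}1_{d_{k-1}(b)\le K}.
\]
By \eqref{ramanujan}, $\nu_D=\sum_{q\le D}u_D(q)c_q$ with
$u_D(q)=\sum_{b:\,q\mid b}\gamma_D(b)/b$. Write
\[
\nu_D^\sharp\coloneqq\sum_{q\le N}u_D(q)c_q,\qquad
\nu_D^\flat\coloneqq\nu_D-\nu_D^\sharp .
\]
The inequalities $d_{k-1}(q)\le d_{k-1}(qb)\le d_{k-1}(q)d_{k-1}(b)$ and the
identity $d_k=1*d_{k-1}$ give
\begin{equation}\label{ubound}
0\le u_D(q)\ll\frac{\min(d_{k-1}(q),K)}q,\qquad0\le\nu_D\le\min(f,Kd).
\end{equation}
Let $\tau(n)$ be the number of divisors of $n$ with no prime factor above $N$. Then
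\begin{equation}\label{sharpbound}
|\nu_D^\sharp(n)|\le L^{o(1)}\sum_{q\le N}\frac{(n,q)}q\le L^{o(1)}\tau(n).
\end{equation}
Each of $\tau$ and $\tau^4$ is at most $L^{o(1)}$ times a weight; in particular
$\|\nu_D^\sharp\|_4\le L^{o(1)}$.

Our first approximation to $f$ is
\[
f_1(n)\coloneqq\tilde f(n)1_{n'\le X^{1/2}},\qquad\text{where}\quad
n'\coloneqq\prod_{p\le X^\delta}p^{v_p(n)} .
\]
For the second, let $\mathcal P_1$ and $\mathcal P_2$ be the sets of primes in
\[
(L^\delta,L]\qquad\text{and}\qquad(\exp(\log^2L),\exp(\log^3L)],
\]
respectively. Put $V_i\coloneqq\sum_{p\in\mathcal P_i}1/p$, so that
$V_1=\log(1/\delta)+o(1)$ and $V_2=\log\log L+o(1)$. Let
$\rho_i\coloneqq1_{\mathcal P_i}/V_i$ and $\rho\coloneqq\rho_1*\rho_2$; note that
$\sum_s\rho(s)/s=1$. We define
\[
f_2\coloneqq\rho*\nu,
\]
where here and below an omitted subscript $D$ means $D=X^{1-\delta}$.

If $\omega_i\coloneqq1*\rho_i$, then $1*\rho=\omega_1\omega_2$. The multiplicative
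function $e^{\omega_1+\omega_2}\le d$ majorizes both $\omega_1\omega_2$ and
$\omega_2$. Since $V_i(e^{1/V_i}-1)\ll1$, for every weight $W$ there is a weight
$W'$ such that
\begin{equation}\label{absorb}
e^{\omega_1+\omega_2}W\ll W'.
\end{equation}

\begin{lemma}\label{approx}
One has $\|\tilde f-f_1\|_*+\|f_1-f_2\|_*\ll(\log(1/\delta))^{-1/16}+o(1)$.
\end{lemma}

\begin{proof}
We have $0\le f_2=(\omega_1\omega_2)*\gamma\le\omega_1\omega_2\nu$. By
\eqref{ubound} and \eqref{absorb}, both differences therefore satisfy the
hypothesis of Lemma~\ref{norm}(ii). So it suffices to bound $f-\tilde f$,
$\tilde f-f_1$, $f-\nu$ and $\nu-f_2$ by $O((\log(1/\delta))^{-1/2})+o(1)$ in the
norm $\|\cdot\|_1$.

The first is $o(1)$ by \eqref{trunc} and Lemma~\ref{henriot}. For the second,
\[
\|\tilde f-f_1\|_1\le\frac2{XL^k}\sum_{n\le3X}d_k(n)\log n'
\ll\frac1L\sum_{p\le X^\delta}\sum_{j\ge1}\frac{d_k(p^j)\log p}{p^j}\ll\delta .
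\]
For the third, \eqref{trunc} and \eqref{harmonic} give
\[
\|f-\nu\|_1\le3\sum_{b\le3X}\frac{L^{1-k}d_{k-1}(b)-\gamma(b)}b\ll\delta+o(1).
\]
Lastly, for $Y\ge X^\delta$ the function $1*\rho$ has mean $1+o(1)$ on $[1,Y]$, and
mean square at most
\[
\sum_{s,s'}\frac{\rho(s)\rho(s')}{[s,s']}
\le\Big(1+\frac1{V_1}\Big)\Big(1+\frac1{V_2}\Big).
\]
Hence $\sum_{a\le Y}|(1*\rho)(a)-1|\ll YV_1^{-1/2}$. We apply this with $Y=3X/b$
and sum against $\gamma(b)$, obtaining $\|\nu-f_2\|_1\ll V_1^{-1/2}$.
\end{proof}

The theorem rests on three estimates. In the first of them, and in the deduction
below, $(g,C_h)$ is either $(d_l/L^{l-1},C_{k,l,h})$ or $(\Lambda,C_{k,h})$.

\begin{proposition}[Major arc estimate]\label{major}\
\begin{itemize}
\item[(i)] $\|\rho*\nu^\sharp-f^{(R)}\|_*\ll R^{-1/4}+O_R(\delta)+o(1)$.
\item[(ii)] One has $C_h>0$ for $h\ne0$, and
\[
\frac1H\sum_{0<|h|\le H}\big|\E_ng(n)f^{(R)}(n+h)-C_h\big|\ll R^{-1/2}+o(1).
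\]
\end{itemize}
\end{proposition}

\begin{proposition}[Minor arc estimate]\label{minor}
There is $\sigma=\sigma(k,\delta)>0$ such that
$m_{\rho*\nu^\flat}(\alpha)\le L^{-\sigma\delta+o(1)}$ uniformly for $\alpha\in\T$.
\end{proposition}

\begin{proposition}[Large values estimate]\label{large}
One has $\sum_{\alpha\in\T_N}m_{f_1}(\alpha)^3\le L^{o(1)}$.
\end{proposition}

These are proved in Sections \ref{sec:major}, \ref{sec:minor} and \ref{sec:large}.
Proposition~\ref{minor} holds at every $\alpha$ because the main terms have been
moved into $\nu^\sharp$.

\begin{proof}[Proof of Theorem~\ref{main} assuming
Propositions~\ref{major}--\ref{large}]
Put $F_1=f_1-f^{(R)}$ and $F_2=\rho*\nu^\flat$. Then
$F_1-F_2=(f_1-f_2)+(\rho*\nu^\sharp-f^{(R)})$. At each $\alpha$ we have
$m_{F_1}\le2\max(m_{F_1-F_2},m_{F_2})$, and consequently
\[
\|F_1\|_*^4\le16\|F_1-F_2\|_*^4
+2\sup_\alpha m_{F_2}(\alpha)\sum_{\alpha\in\T_N}m_{F_1}(\alpha)^3 .
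\]
The last sum is at most $L^{o(1)}$, by Proposition~\ref{large} and by
\eqref{parseval} for the bounded function $f^{(R)}$. By Proposition~\ref{minor},
the second term is thus $o(1)$. Lemma~\ref{approx} and Proposition~\ref{major}(i)
now give
\[
\|\tilde f-f^{(R)}\|_*\ll R^{-1/4}+(\log(1/\delta))^{-1/16}+O_R(\delta)+o(1).
\]
The left side does not involve $\delta$, so
\begin{equation}\label{key}
\limsup_{X\to\infty}\|\tilde f-f^{(R)}\|_*\ll R^{-1/4}.
\end{equation}

Shifting $n$ by $h$ in part (i) of the theorem changes the inner sum by
$O(X^{1-\eps+o(1)})$, and $C_{k,l,-h}=C_{k,l,h}$. Both parts therefore reduce to
\begin{equation}\label{goal}
\frac1H\sum_{0<|h|\le H}|\E_ng(n)f(n+h)-C_h|=o(1).
\end{equation}
If $g=d_l/L^{l-1}$, let $\tilde g=g1_{d_l\le K}$. If $g=\Lambda$, let $\tilde g$
be the restriction of $g$ to the primes above $X^{1/2}$. In both cases
$\tilde g\ll\min(W,K)$ on $[1,3X]$ for a weight $W$; in the second case take
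$\psi$ to be the indicator of the integers with no prime factor up to $X^{1/2}$.
Hence $\|\tilde g\|_*\ll1$ by Lemma~\ref{norm}(ii).

By \eqref{trunc} and Lemma~\ref{henriot}, and trivially for the prime powers,
replacing $f,g$ by $\tilde f,\tilde g$ changes $\E_ng(n)f(n+h)$ by $o(1)$,
uniformly for $0<|h|\le H$. Also $\|g-\tilde g\|_1=o(1)$. Thus
\[
\E_ng(n)f(n+h)=\E_ng(n)f^{(R)}(n+h)
+\E_n\tilde g(n)(\tilde f-f^{(R)})(n+h)+o(1).
\]
By Proposition~\ref{major}(ii), Lemma~\ref{norm}(i) and \eqref{key}, the left side
of \eqref{goal} is $O(R^{-1/4})+o(1)$. Since $R$ is arbitrary, the theorem follows.
\end{proof}

\section{Major arc estimates}\label{sec:major}

The following lemma will be used again in Section~\ref{sec:large}.

\begin{lemma}\label{typeI}
Let $Q\ge1$, and let $F=\sum_qu(q)c_q$, where $q$ is restricted to
$Q<q\le\min(2Q,X^{1/2})$ and $|u(q)|\le A/Q$. Then
\[
\sup_{\alpha\in\T}m_F(\alpha)\ll A(Q^{-1}+N^{-1/2}),\qquad
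\|F\|_*\ll A(Q^{-1/2}+N^{-1/4}).
\]
\end{lemma}

\begin{proof}
Let $\kappa(\beta)=\frac1N\sum_{j=1}^Ne(j\beta)$, and let $\theta=a/q$ run over
the reduced fractions with $q$ in the given range. Then
$\widehat F_x(\alpha)=\sum_\theta u(q)\kappa(\alpha+\theta)e(\theta x)$. The
$\theta$ are $1/X$-separated, so the large sieve in $x$ gives
\[
m_F(\alpha)^2\ll\frac{A^2}{Q^2}\sum_\theta|\kappa(\alpha+\theta)|^2 .
\]
They are also $(2Q)^{-2}$-separated, so the large sieve in $j$ shows that the last
sum is $O(1+Q^2/N)$. This is the first claim. There are $O(Q^2)$ fractions, and
$\sum_{\alpha\in\T_N}|\kappa(\alpha+\theta)|^2=2$ for each of them. Hence
$\sum_{\alpha\in\T_N}m_F(\alpha)^2\ll A^2$, and the second claim follows from the
first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{major}]
(i) For $\theta\in\T$ we have
$1_{s\mid n}e(\theta n/s)=\frac1s\sum_{\theta':\,s\theta'=\theta}e(\theta'n)$.
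If $\theta'$ has denominator $q$, then $s\theta'$ has denominator $q/(q,s)$. It
follows that
\[
\rho*\nu^\sharp=\sum_{q\le X^{1/2}}u'(q)c_q,\qquad
u'(q)\coloneqq\sum_{s:\ q/(q,s)\le N}\frac{\rho(s)}s\,u\Big(\frac q{(q,s)}\Big),
\]
where $u=u_{X^{1-\delta}}$. Since $\sum_s\rho(s)(q,s)/s\le(1+\omega(q))^2$, the
bound \eqref{ubound} gives $qu'(q)\ll\min(q^{1/4},KL^2)$. Applying
Lemma~\ref{typeI} to $O(L)$ dyadic blocks, we obtain
\[
\Big\|\sum_{q>R}u'(q)c_q\Big\|_*\ll R^{-1/4}+KL^3N^{-1/4}=R^{-1/4}+o(1).
\]
If $q\le R$, then $q$ is coprime to every $s$ in the support of $\rho$. By
\eqref{trunc} and \eqref{harmonic}, we then have
\[
u'(q)=u(q)=(1-\delta)^{k-1}\frac{w_k(q)}{\Gamma(k)}+o(1).
\]
So $\sum_{q\le R}u'(q)c_q-f^{(R)}$ is $O_R(\delta)+o(1)$ pointwise, and by
\eqref{parseval} also in $\|\cdot\|_*$.

(ii) For fixed coprime $a,q$ we have $\E_ng(n)e(an/q)=v(q)+o(1)$, where
$v=\mu/\phi$ if $g=\Lambda$, and $v=w_l/\Gamma(l)$ otherwise. In the first case
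this is the prime number theorem modulo $q$. In the second it follows from
\eqref{harmonic} and
\[
\sum_{n\le Y}d_l(n)e(an/q)
=\sum_{b\le Y}d_{l-1}(b)\Big(\frac Yb1_{q\mid b}+O(q)\Big).
\]
Therefore, uniformly in $h$,
\[
\E_ng(n)f^{(R)}(n+h)=\frac1{\Gamma(k)}\sum_{q\le R}w_k(q)v(q)c_q(h)+o(1).
\]
We have $w_k(q)v(q)d(q)\ll q^{-3/2}$ and $\sum_{0<|h|\le H}|c_q(h)|\le2Hd(q)$. So
the sum over all $q$ converges absolutely for $h\ne0$, and its terms with $q>R$
contribute $O(R^{-1/2})$ on average over $h$.

It remains to identify the complete sum. Expanding
$d_k(p^{v_p(y)})=\sum_{i\ge0}d_{k-1}(p^i)1_{p^i\mid y}$ as in \eqref{ramanujan}
gives, in $L^2(\Z_p)$,
\[
D_{k,p}=\sum_{j\ge0}w_k(p^j)c_{p^j},\qquad\text{while}\quad
\Lambda_p=1+\frac{\mu(p)}{\phi(p)}c_p .
\]
Moreover $\int_{\Z_p}c_{p^i}(y)c_{p^j}(y+h)\,dy=1_{i=j}c_{p^j}(h)$. The Euler
factors of the complete sum are therefore $\mathfrak S_{k,l,p}(h)$ or
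$\mathfrak S_{k,p}(h)$, and its value is $C_h$. These factors are positive and
their product converges absolutely, so $C_h>0$.
\end{proof}

\section{Minor arc estimates}\label{sec:minor}

In this section implied constants may depend on $\delta$. Write $z=\nu^\flat$. By
\eqref{ubound} and \eqref{sharpbound},
\begin{equation}\label{zbound}
|z|\ll Kd,\qquad|z|\le f+L^{o(1)}\tau .
\end{equation}

\begin{lemma}\label{pointwise}
There is $0<c<1/2$, depending on $\delta$, such that
\[
\sum_{n\le Y}z(n)e(an/q)n^{-it}\ll X^{1-c}
\]
whenever $X^{1-\delta/2}\le Y\le X$, $q\le N$, $a\in\Z$ and $|t|\le X^3$.
\end{lemma}

\begin{proof}
By the formula $c_r(n)=\sum_{b\mid(n,r)}b\mu(r/b)$, we can write
$z=1*\gamma^\flat$ with $\gamma^\flat$ supported on $[1,X^{1-\delta}]$ and bounded
by $L^{O(1)}$. The Fourier coefficients of $z$ at fractions of denominator at most
$N$ vanish, so \eqref{ramanujan} shows that
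\begin{equation}\label{vanish}
\sum_{b:\ r\mid b}\frac{\gamma^\flat(b)}b=0\qquad(r\le N).
\end{equation}
For $b\le X^{1-\delta}$ we have $Y/(bq)\ge X^{\delta/3}$. Splitting $m$ into classes
modulo $q$ and using Lemma~\ref{zeta} with $A=9/\delta$, we get
\[
\sum_{m\le Y/b}e(abm/q)(bm)^{-it}
=\frac{1_{q\mid ab}}b\int_0^Yy^{-it}\,dy+O\big(q(Y/b)^{1-c_0}\big).
\]
Now sum against $\gamma^\flat(b)$. The main terms cancel by \eqref{vanish} with
$r=q/(a,q)$, and the errors total $X^{1-c_0\delta+o(1)}$.
\end{proof}

Fix $\alpha\in\T$. By Dirichlet's theorem, $\alpha=a_0/q+\beta$ with
$q\le N^{1/2}$ and $|\beta|\le1/(qN^{1/2})$. Put $T\coloneqq X/(qN^{1/4})$, so that
\begin{equation}\label{T}
qT=XN^{-1/4},\qquad X/T\le N^{3/4},\qquad|\beta|X/T\le N^{-1/4}.
\end{equation}
For finitely supported $F$, define
\[
\mathcal E(F)\coloneqq\sum_{a\,(q)}\int_\R
\Big|\sum_nF(n)e(an/q)n^{-it}\Big|^2\Phi(t)\,dt,\qquad
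\Phi(t)\coloneqq\frac1{2\pi}\Big(\frac{\sin(t/2T)}{t/2T}\Big)^2 .
\]

\begin{lemma}\label{energy}
If $F$ is supported on $[1,Y]$, then
\begin{gather}
\mathcal E(F)\ll qT\sum_{0\le j\le Y/(qT)}\sum_n|F(n)F(n+qj)|
\ll(qT+Y)\sum_n|F(n)|^2,\label{Eupper}\\
m_F(\alpha)\ll X^{-1}\mathcal E(F)^{1/2}+N^{-1/4}\|F\|_2 .\label{Elower}
\end{gather}
\end{lemma}

\begin{proof}
Let $S_a(y)=T\sum_{y\le n<ye^{1/T}}F(n)e(an/q)$. Plancherel's theorem in the
variable $\log y$ gives
\[
\mathcal E(F)=\sum_{a\,(q)}\int_0^\infty|S_a(y)|^2\frac{dy}y
=qT\sum_{m\equiv n\,(q)}F(m)\overline{F(n)}
\max\Big(1-T\Big|\log\frac mn\Big|,0\Big).
\]
Only terms with $|m-n|\le Y/T$ contribute, which proves \eqref{Eupper}.

Next, for $X<x\le2X$,
\[
\int_x^{x+N}S_{a_0}(y)e(\beta y)\frac{dy}y
=\sum_nF(n)e(a_0n/q)\cdot T\int_{(ne^{-1/T},n]\cap(x,x+N]}e(\beta y)\frac{dy}y .
\]
By \eqref{T}, the last factor equals $1_{x<n\le x+N}(e(\beta n)+O(N^{-1/4}))$,
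unless $n$ is within $O(N^{3/4})$ of $x$ or $x+N$, in which case it is $O(1)$. We
divide by $N$ and take the mean square in $x$. Minkowski's inequality for the error
terms, and Cauchy--Schwarz for the integral, give
\[
m_F(\alpha)\ll\Big(\frac1X\int_X^{3X}|S_{a_0}(y)|^2\frac{dy}{y^2}\Big)^{1/2}
+N^{-1/4}\|F\|_2 ,
\]
and \eqref{Elower} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{minor}]
Take $\sigma=c/12$, with $c$ from Lemma~\ref{pointwise}. Partition $\mathcal P_1$
and $\mathcal P_2$ into dyadic blocks, and then give each prime of $\mathcal P_1$
that divides $q$ a block of its own. No prime of $\mathcal P_2$ divides $q$. There
are $L^{o(1)}$ blocks, so it suffices to bound $m_{B_1*B_2*z}(\alpha)$, where $B_i$
is the indicator of a block contained in $(P_i,2P_i]$, and
\[
L^\delta\le P_1\le L,\qquad\log^2L\le\log P_2\le\log^3L .
\]
Let $z_0$ be the restriction of $z$ to $[1,3X/(P_1P_2)]$, and put $G=B_2*z_0$ and
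$F=B_1*G$. Then $F$ agrees with $B_1*B_2*z$ on $[1,3X]$. By \eqref{zbound} we have
$|F|\ll KL^2d$, so $N^{-1/4}\|F\|_2\ll L^{-1}$. In view of \eqref{Elower}, it is
enough to prove that
\begin{equation}\label{Egoal}
\mathcal E(F)\le X^2L^{-2\sigma\delta+o(1)} .
\end{equation}

The function $G$ is supported on $[1,Y]$, where $Y=6X/P_1$. By \eqref{zbound} we
have $|G|\ll KLd$, whence $\sum_n|G(n)|^2\ll YK^4$. By \eqref{zbound} and
\eqref{absorb} we also have
\[
|G|\le V_2\,\omega_2\,(f+L^{o(1)}\tau)\le L^{o(1)}(W_1+W_2)
\]
for two weights $W_1,W_2$. Apply \eqref{Eupper}, using Lemma~\ref{henriot} for the
terms $j\ne0$. Since $qTK^4\ll X/L\le Y$, we obtain
\begin{equation}\label{EG}
\mathcal E(G)\ll qTYK^4+L^{o(1)}Y^2\le L^{o(1)}(X/P_1)^2 .
\end{equation}

If the first block is a single prime $p\mid q$, then
$\mathcal E(F)\le p\,\mathcal E(G)$, because $a\mapsto pa$ is $p$-to-one modulo
$q$. In that case \eqref{EG} implies \eqref{Egoal}. We may therefore assume that
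both blocks consist of units modulo $q$.

The units act on $L^2(\Z/q\Z)$ by commuting unitary maps. So this space, with the
uniform probability measure, has an orthonormal basis of functions $\xi$ satisfying
$\xi(sn)=\chi_\xi(s)\xi(n)$ for all units $s$, where $\chi_\xi$ is a Dirichlet
character. The sum over $a$ in the definition of $\mathcal E$ is unchanged when
the basis $e(an/q)$ is replaced by this one. Hence
\[
\mathcal E(F)=\sum_\xi\int_\R|\mathcal B_1\mathcal B_2\mathcal Z|^2\Phi(t)\,dt,
\]
where $\mathcal B_i=\sum_pB_i(p)\chi_\xi(p)p^{-it}$ and
$\mathcal Z=\sum_nz_0(n)\xi(n)n^{-it}$. Trivially $|\mathcal B_i|\le2P_i$ and
$|\mathcal Z|\le X^{1+o(1)}$. As $\int_{|t|>X^3}\Phi\ll1/X$, the range $|t|>X^3$
contributes at most $X^{1+o(1)}$. The remaining pairs $(\xi,t)$ are covered by
three cases.

\smallskip
\emph{Case 1: $|\mathcal B_1|\le P_1^{1-\sigma}$.} By \eqref{EG}, the contribution
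is at most
\[
P_1^{2-2\sigma}\mathcal E(G)\le X^2L^{-2\sigma\delta+o(1)} .
\]

\emph{Case 2: $|\mathcal B_1|>P_1^{1-\sigma}$ and
$|\mathcal B_2|\le P_2^{1-2\sigma}$.} Let $r=\lceil\log P_2/\log P_1\rceil$, so that
$P_2\le P_1^r\le P_1P_2$. Then $|\mathcal B_1|^r\ge P_2^{1-\sigma}$, and so
$|\mathcal B_1\mathcal B_2|\le2P_1P_2^{-\sigma}|\mathcal B_1|^r$. The function
$B_1^{*r}*z_0$ is supported on $[1,3\cdot2^rX]$ and is $O(r!Kd^2)$. By
\eqref{Eupper}, the contribution is at most
\[
4P_1^2P_2^{-2\sigma}\mathcal E(B_1^{*r}*z_0)
\le X^2P_2^{-2\sigma}4^r(r!)^2L^{O(1)}=X^2P_2^{-2\sigma+o(1)} .
\]
Here we used $L=P_2^{o(1)}$ and $\log r\ll\log\log L=o(\log P_1)$.

\smallskip
\emph{Case 3: $|\mathcal B_2|>P_2^{1-2\sigma}$.} Let
$r=\lceil3\log X/\log P_2\rceil$. The Dirichlet polynomial $\mathcal B_2^r$ has
length $(2P_2)^r\ge X^3$ and coefficients bounded by $r!$, whose absolute values
sum to at most $(2P_2)^r$. Thus \eqref{mvt} gives
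$\int_{|t|\le X^3}|\mathcal B_2|^{2r}dt\ll r!(2P_2)^{2r}$. For each $\xi$, the set
of $|t|\le X^3$ in this case therefore has measure
\[
\ll4^rr!P_2^{4\sigma r}=X^{12\sigma+o(1)}=X^{c+o(1)},
\]
since $\log r\le\log L=o(\log P_2)$. By Lemma~\ref{pointwise} and the change of
basis, $|\mathcal B_1\mathcal B_2\mathcal Z|\le X^{1-c+o(1)}$ for all $|t|\le X^3$.
The contribution is thus at most $X^{2-c+o(1)}$.

\smallskip
Adding the three cases proves \eqref{Egoal}.
\end{proof}

\section{Large value estimates}\label{sec:large}

In this section we take $D=X^{1/2}$, and implied constants may depend on $\delta$.
Let $n\le3X$ lie in the support of $f_1$. Then $n/n'$ has at most $2/\delta$ prime
factors counted with multiplicity, so
\[
d_k(n)\le k^{2/\delta}d_k(n')=k^{2/\delta}\sum_{b\mid n'}d_{k-1}(b).
\]
Every $b$ here satisfies $b\le D$ and $d_{k-1}(b)\le d_k(n)\le K$. Hence
$0\le f_1\ll\nu_D$ on $[1,3X]$.

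By \eqref{ubound} and Lemma~\ref{typeI}, applied to $O(L)$ dyadic blocks with
$Q\ge N$,
\begin{equation}\label{flat}
\sup_\alpha m_{\nu_D^\flat}(\alpha)\ll KLN^{-1/2}\ll K^{-8}.
\end{equation}
Since $\|\nu_D^\sharp\|_4\le L^{o(1)}$, it follows that $m_{\nu_D}(0)\le L^{o(1)}$.

\begin{proof}[Proof of Proposition~\ref{large}]
We claim that, uniformly over sets $S\subset\T_N$ of size $J$,
\begin{equation}\label{J}
\sum_{\alpha\in S}m_{f_1}(\alpha)^2\le L^{o(1)}J^{1/4}.
\end{equation}
This suffices: it shows that the $J$th largest value of $m_{f_1}^3$ is at most
$L^{o(1)}J^{-9/8}$, which is summable in $J$.

We have $\|f_1\|_2^2\le K\|f\|_1\ll K$, so \eqref{parseval} gives \eqref{J} when
$J\ge K^4$. Suppose that $J<K^4$. For each $x$, put
\[
a_\alpha=(\widehat{f_1})_x(\alpha),\qquad
s_x=\sum_{\alpha\in S}|a_\alpha|^2,\qquad
\phi_x(j)=\sum_{\alpha\in S}\overline{a_\alpha}\,e(j\alpha).
\]
Then $s_x=\frac1N\sum_{j=1}^Nf_1(x+j)\phi_x(j)$, and Cauchy--Schwarz gives
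\begin{equation}\label{cs}
s_x^2\ll(\widehat{\nu_D})_x(0)\cdot\frac1N\sum_{j=1}^N\nu_D(x+j)|\phi_x(j)|^2 .
\end{equation}
In the last sum write $\nu_D=\nu_D^\sharp+\nu_D^\flat$. We have
$\frac1N\sum_{j=1}^N|\phi_x(j)|^2\le2s_x$ and $|\phi_x|^2\le Js_x$. By H\"older's
inequality with exponents $4$ and $4/3$, the part with $\nu_D^\sharp$ is therefore
$O(J^{1/4}s_xA_x)$, where
\[
A_x\coloneqq\Big(\frac1N\sum_{j=1}^N|\nu_D^\sharp(x+j)|^4\Big)^{1/4}.
\]
The part with $\nu_D^\flat$ equals
$\sum_{\alpha,\beta\in S}\overline{a_\alpha}a_\beta
(\widehat{\nu_D^\flat})_x(\alpha-\beta)$. By Cauchy--Schwarz, its absolute value is
at most $s_xA_x'$, where
\[
A_x'\coloneqq\Big(\sum_{\alpha,\beta\in S}
\big|(\widehat{\nu_D^\flat})_x(\alpha-\beta)\big|^2\Big)^{1/2}.
\]
So \eqref{cs} yields $s_x\ll(\widehat{\nu_D})_x(0)(J^{1/4}A_x+A_x')$. We average
over $x$, using Cauchy--Schwarz and \eqref{flat}, to conclude that
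\[
\sum_{\alpha\in S}m_{f_1}(\alpha)^2=\E_xs_x
\ll m_{\nu_D}(0)\big(J^{1/4}\|\nu_D^\sharp\|_4+JK^{-8}\big)\le L^{o(1)}J^{1/4}.
\]
This proves \eqref{J}, and completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
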